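# Monotone curvature and the global structure of periodic interfacial hydroelastic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akers, Ambrose and Sulon constructed countably many continua of periodic interfacial hydroelastic waves, each satisfying at least one of six alternatives. We determine which alternative occurs. For every choice of the physical parameters, all but finitely many of the primary branches are compact, reconnect to the flat state, and contain overhanging waves. For a massless sheet without stabilizing gravity, we bound the speed and curvature on every branch and reduce the alternatives to three. We show that all three occur. In particular, we prove the existence of the unbounded branch that those authors observed numerically, and we find its limiting speed. The main tool is a nodal property: monotonicity of the curvature between trough and crest.

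## 1. Introduction

### 1.1 Known results

Two irrotational ideal fluids of infinite depth are separated by a Cosserat elastic sheet. As in [1], the parameters are the period $M>0$, the bending coefficient $S>0$, the tension parameter $\tau_1>0$, the Atwood number $A\in[-1,1]$, the sheet mass $\tilde A\ge0$, and the mean vortex sheet strength $\bar\gamma\in\mathbb R$. The wave speed is $c$.

The main theorem of Akers, Ambrose and Sulon [1], which builds on [3], gives countably many connected sets of traveling waves. Each has at least one of the following properties:

- (a) the length per period is unbounded;
- (b) the derivative of the curvature is unbounded;
- (c) the derivative of the tangential velocity jump is unbounded;
- (d) its closure contains a self-intersecting interface;
- (e) it returns to the flat state at a different speed;
- (f) the speed is unbounded (needed only when $A=\bar\gamma=0$).

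Outcomes (a), (d) and (e) were observed numerically in [1].

The sequel [2] treats local bifurcation from double eigenvalues. For a single fluid there are variational existence theorems [4, 14] and bifurcation results with vorticity [10, 11, 15]. Branches ending at a static state have been computed in [5]. Overhanging or touching waves have been constructed in models without bending, perturbatively [7, 8] and with computer assistance [6].

To my knowledge, the theorem of [1] is still the best global result for the present problem. Its alternatives have not been decided on any branch, and no wave on these branches has been proved to overhang. The obstacle is that the usual nodal arguments fail in the presence of curvature terms; see the discussion in [12].

### 1.2 The equation

Let the interface be an embedded periodic curve $z=x+iy$ with arclength $s$, tangent $z_s=e^{i\theta}$ and curvature $\kappa=\theta_s$. As in [1], $\theta$ is odd. Let $\Omega_+$ and $\Omega_-$ be the regions above and below the curve. Let $\psi_\pm$ be the periodic harmonic function in $\Omega_\pm$ that vanishes on the curve and has $\psi_\pm\mp y$ bounded. Write $q_\pm=|\nabla\psi_\pm|$ on the curve.

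The kinematic condition says that the tangential fluid velocities in the moving frame are $U_\pm=-(c\pm\pi\bar\gamma/M)q_\pm$. In the notation of [1, §2.2], $\gamma/\sigma=U_--U_+$ and $V_W=-(U_++U_-)/2$. The dynamic condition there is therefore the derivative of
$$S(\kappa_{ss}+\tfrac12\kappa^3-\tau_1\kappa)+2\tilde A\cos\theta+2Ay+\tfrac{1+A}2U_-^2-\tfrac{1-A}2U_+^2=\text{const}.$$

Fix $k\in\mathbb N$ and consider waves of period $M/k$. Measure lengths in units of $\ell=M/(2\pi k)$, so that the period is $2\pi$, and put
$$\tau=\tau_1\ell^2,\qquad g=\frac{2A\ell^4}S,\qquad m=\frac{2\tilde A\ell^3}S,\qquad(\lambda,\beta)=\sqrt{\frac{\ell^3}S}\,\Big(c,\frac{\pi\bar\gamma}M\Big).\tag{1}$$
The problem becomes
$$\kappa_{ss}+\tfrac12\kappa^3-\tau\kappa=p:=B+a_+q_+^2-a_-q_-^2-gy-m\cos\theta,\tag{2}$$
where $a_\pm=\frac{1\mp A}2(\lambda\pm\beta)^2$ and $B$ is an unknown constant. In (2) we allow $\tau\ge0$, and we allow $g$ to be independent of $A$.

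We always assume
$$1+\tau+g>2(1-A^2)\beta^2,\qquad g<14.\tag{3}$$
This holds for all large $k$. For $A\le0$ it holds for every mode treated in [1]. Waves bifurcate from the flat state at
$$\lambda_\pm=A\beta\pm\sqrt{\tfrac12(1+\tau+g)-(1-A^2)\beta^2},$$
which correspond to the speeds $c_\pm(k)$ of [1].

Let $\mathcal S$ be the closure of the set of nonflat solutions $(\theta,\lambda)$ within the class of embedded curves, in the topology of §2.2. Let $\mathcal C_\pm=\mathcal C_\pm(k)$ be the component of $\mathcal S$ containing $(0,\lambda_\pm)$. These *branches* are taken among waves of period $M/k$, so they are connected subsets of the continua of [1].

Let $L$ be the length of half a period. A wave *overhangs* if $\max|\theta|>\pi/2$.

### 1.3 New results

The first theorem has the same hypotheses as the main theorem of [1], and implies it.

**Theorem 1.** Fix any $M,S,\tau_1>0$, $A\in[-1,1]$, $\tilde A\ge0$ and $\bar\gamma\in\mathbb R$, and let $\delta\in(0,1)$. For all sufficiently large $k$:

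1. $\mathcal C_+(k)=\mathcal C_-(k)$. This set is compact, and its only flat points have speeds $c_\pm(k)$. Thus (e) holds, while (a)–(d) and (f) all fail.
2. Every nonflat wave on it has minimal period $M/k$. Its elevation, its curvature and $q_\pm$ are strictly monotone between trough and crest.
3. Put $c_*^2=2\pi S\tau_1/(\nu M)$, where $\nu>0$ is the absolute constant defined in (15). Every wave on the branch with $c^2\le(1-\delta)c_*^2k$ overhangs. Every wave on it with $c^2\ge(1+\delta)c_*^2k$ is a graph.

Since the branch is connected and $c_\pm(k)\to\pm\infty$, we obtain the following.

**Corollary.** For all values of the parameters and every $c\in\mathbb R$, there are infinitely many geometrically distinct, smooth, embedded, overhanging $M$-periodic waves of speed $c$.

The next two theorems do not require $k$ to be large. In the model of [1], the hypothesis $m=0$, $g\le0$ means $\tilde A=0$, $A\le0$. It also covers zero gravity with arbitrary densities.

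**Theorem 2.** Let $m=0$ and $g\le0$, and let $\mathcal C$ be either of $\mathcal C_\pm$. Every nonflat wave on $\mathcal C$ has the monotonicity properties of Theorem 1(2). The quantities $\lambda,\kappa,\kappa_s,\kappa_{ss},q_\pm$ are uniformly bounded on $\mathcal C$. At least one of the following holds.

- **(R)** $\mathcal C_+=\mathcal C_-$, and this set is compact.
- **(T)** A sequence of interfaces in $\mathcal C$ with bounded $L$ converges in $C^3$ to a curve that touches itself.
- **(U)** $L$ is unbounded on $\mathcal C$. This forces $g=0$ and $\tau>0$, and both $a_+$ and $a_-$ tend to $\tau/\pi$ as $L\to\infty$.

**Theorem 3.** Let $m=0$.

1. Let $A=g=\beta=0$ and $\tau\ge16/\pi^2$, that is, $\tau_1(M/k)^2\ge64$. Then $\mathcal C_+$ has a connected subset $\mathcal C^s\ni(0,\lambda_+)$ that contains waves of every crest-to-trough height $h>0$. Each set $\mathcal C^s\cap\{L\le L_0\}$ is compact, so no self-contact occurs. On $\mathcal C^s$ the speed is positive, and
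$$c\to2\sqrt{S\tau_1k/M}\qquad\text{as }h\to\infty.$$
2. Let $\tau\ge2/\pi^2$. There is $\delta_0(\tau)>0$ such that (T) holds for both branches whenever $-\delta_0\le g\le0$ and $|\beta|\le\delta_0$, provided that $g<0$ or that exactly one of $A,\beta$ is zero.

The numerical evidence for an unbounded branch in [1, §4.2] has $A=\tilde A=0$, $M=2\pi$, $S=1/4$ and $\tau_1=2$. With $\bar\gamma=0$ and $k=1$, part 1 applies to these values and gives the limiting speed $1/\sqrt\pi$. Part 2 shows that an arbitrarily small shear, or an arbitrarily small negative $A$, produces self-contact.

When $A>0$ or $\tilde A>0$, the finitely many modes not covered by Theorem 1 remain undecided.

## 2. Preliminaries

### 2.1 Identities

Normalize $z(0)=0$ and write $z(L)=\pi+ih$. Since $\theta$ is odd and $2L$-periodic, $\theta=\kappa_s=0$ at $s=0,L$, and the curve is symmetric about the lines $x=0$ and $x=\pi$. Embeddedness therefore gives $0<x<\pi$ on $(0,L)$. We write $dx=\cos\theta\,ds$.

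The *half-turn* $z(s)\mapsto z(L)-z(L-s)$ replaces $\theta(s)$ by $\theta(L-s)$ and $q_\pm(s)$ by $q_\mp(L-s)$. When $m=0$, it preserves (2) with $a_+$ and $a_-$ exchanged. We use it to transfer statements from one fluid to the other.

Let $Z(w)$, $w=\xi+i\eta$, be the conformal map of the upper half-plane onto $\Omega_+$ with $Z(0)=0$ and $Z(w+2\pi)=Z(w)+2\pi$. Then $\psi_+\circ Z=\eta$ and $Z(\pi)=z(L)$. The function $\log Z'=-u+i\vartheta$ is holomorphic in $e^{iw}$ and vanishes at $\eta=\infty$. On the boundary,
$$u=\log q_+,\qquad\vartheta=\theta,\qquad\xi(s)=\int_0^sq_+\,ds.$$
Since $\operatorname{Re}(1/Z')$ has mean $1$, we get
$$\int_0^Lq_\pm\,ds=\int_0^Lq_\pm^2\,dx=\pi.\tag{4}$$

As in the classical theory of the elastica, introduce the internal force
$$H+iV=(\tau-\tfrac12\kappa^2-i\kappa_s)e^{i\theta}.\tag{5}$$
Equation (2) gives
$$H_s=p\sin\theta,\qquad V_s=-p\cos\theta,\qquad V(0)=V(L)=0.\tag{6}$$
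Hence $\int_0^Lp\,dx=0$, and (4) yields
$$B=a_--a_++\frac1\pi\int_0^L(gy+m\cos\theta)\,dx.\tag{7}$$
Integrate by parts in both expressions $V(s)=-\int_0^sp\,dx=\int_s^Lp\,dx$ and eliminate $p(s)$. This gives
$$\pi V(s)=(\pi-x(s))\int_0^sx\,dp+x(s)\int_s^L(\pi-x)\,dp.\tag{8}$$

### 2.2 The bifurcation problem

Regard $\theta$ as a function of $\alpha=s/\sigma$, where $\sigma=L/\pi$ is the reciprocal of the mean of $\cos\theta$. Let $X$ be the space of odd $2\pi$-periodic $C^{3,1/2}$ functions. Let $\mathcal O\subset X$ be the open set on which this mean is positive and the curve is embedded. The sets $\mathcal S$ and $\mathcal C_\pm$ are taken in $\mathcal O\times\mathbb R$.

For $j\ge1$, the maps $\theta\mapsto q_\pm$ are smooth from $C^{j,1/2}$ to $C^{j,1/2}$ near any embedded curve. This standard fact follows by pulling the Dirichlet problem back to a fixed domain and applying Schauder theory and the implicit function theorem.

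Equation (2) is equivalent to $\theta+\mathcal K(\theta,\lambda)=0$, where
$$\mathcal K=\partial_\alpha^{-4}\Big[\tfrac12(\theta_\alpha^3)_\alpha-\tau\sigma^2\theta_{\alpha\alpha}+\sigma^3(a_-q_-^2-a_+q_+^2+m\cos\theta)_\alpha+g\sigma^4\sin\theta\Big].$$
The map $\mathcal K$ is smooth into $C^{5,1/2}$, jointly with the parameters. It is therefore locally compact into $X$. Solutions are smooth by bootstrapping. The same formula gives a compactness criterion.

**(C)** Suppose a sequence of solutions has bounded parameters and bounded $\lambda$, $L$ and $\|\theta\|_{C^3}$. Then a subsequence converges in $C^{2,1/2}$. If the limit curve is embedded, the convergence holds in $X$ and the limit is a solution.

To first order at the flat state, $q_\pm=1\pm|\partial_\alpha|y$. The linearization therefore multiplies $\sin n\alpha$ by $n^{-4}D(n,\lambda)$, where
$$D(n,\lambda)=n^4+\tau n^2+g-2n(a_++a_-),\qquad a_++a_-=(\lambda-A\beta)^2+(1-A^2)\beta^2.$$
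By (3), $D(1,\cdot)$ has the two simple zeros $\lambda_\pm$, and for $n\ge2$
$$D(n,\lambda_\pm)=(n-1)(n^3+n^2+n+\tau n-g)>0.$$

We use Rabinowitz's theorem [13, 9], in the version for open sets stated in [3]. *For an identity-plus-compact equation, suppose an algebraically simple eigenvalue of the linearization crosses zero at $\lambda_0$. If the component of $\mathcal S$ through $(0,\lambda_0)$ is compact, then it contains another trivial solution.* Local compactness of $\mathcal K$ suffices, because a compact component is covered by finitely many balls on which $\mathcal K$ is compact.

Call $\theta\in\mathcal O$ **monotone** if $\theta\not\equiv0$ and $\kappa_s\le0$ on $[0,L]$. The strict version of this condition defines the open cone
$$\mathcal N=\{\theta\in X:\ \theta_{\alpha\alpha}<0\text{ on }(0,\pi),\quad\theta_{\alpha\alpha\alpha}(0)<0<\theta_{\alpha\alpha\alpha}(\pi)\}.$$
Translation by half a period preserves solutions and exchanges $\mathcal N$ and $-\mathcal N$. So estimates for solutions in $\mathcal N$ also apply in $-\mathcal N$. We write $\pm\mathcal N$ for the union.

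**Lemma 4.** Let nonflat solutions $(\theta_n,\lambda_n)$ converge to $(0,\lambda)$, with parameters converging to values that satisfy (3). If all $\theta_n$ are monotone, then $\lambda\in\{\lambda_+,\lambda_-\}$. Conversely, if $\lambda\in\{\lambda_+,\lambda_-\}$, then $\theta_n\in\pm\mathcal N$ for large $n$.

*Proof.* Since $\mathcal K(0,\cdot)=0$, the functions $\theta_n/\|\theta_n\|_X$ are bounded in $C^{5,1/2}$. Their limit points in $X$ are nonzero elements of the kernel of the linearization.

A monotone $\theta_n$ is concave, hence nonnegative, on $[0,\pi]$. A limit point then has a positive first sine coefficient, so $D(1,\lambda)=0$.

Conversely, at $\lambda_\pm$ the kernel is spanned by $\sin\alpha$, which lies in the open cone $\mathcal N$. ∎

## 3. Curves with monotone curvature

In this section $\theta$ is monotone but need not solve (2). Put $K=\max|\kappa|$. The first lemma is in the spirit of the classical Tait–Kneser theorem.

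**Lemma 5.** On $(0,L)$ we have $0<\theta<\pi$ and $|\kappa|\le\pi/\min(s,L-s)$. Moreover,
$$\int_0^L|dx|\le3\pi,\qquad h\le L\le h+3\pi.\tag{9}$$
For each $s_0\in(0,L)$, the open disc centred on $x=0$ and tangent to the curve at $z(\pm s_0)$ lies in $\Omega_+$.

*Proof.* The function $\theta$ is concave, nonzero, and vanishes at both ends. So it is positive inside, and $\kappa(0)>0>\kappa(L)$.

Suppose $\theta$ first reaches $\pi$ at $s_1$. Then $1/\kappa$ is positive and nondecreasing on $[0,s_1)$, so $x(s_1)=\int_0^\pi\kappa^{-1}\cos\theta\,d\theta\le0$. This is impossible.

Concavity now gives the bound on $\kappa$. It also shows that $x$ has at most three intervals of monotonicity. Since $y$ is increasing, (9) follows.

The normal at $z(s)$ meets $x=0$ at height $Y(s)=y+x\cot\theta$. We have
$$Y_s=\frac{\sin\theta-\kappa x}{\sin^2\theta},\qquad(\sin\theta-\kappa x)_s=-\kappa_sx\ge0,$$
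so $Y$ is nondecreasing. Also,
$$\tfrac12\partial_s|z(s)-iY(s_0)|^2=\big(Y(s)-Y(s_0)\big)\sin\theta(s).$$
Thus $z(s_0)$ is a nearest point of $z([0,L])$ to $iY(s_0)$. Reflections and translates of this arc are no nearer. Hence the disc misses the curve, and it lies on the upper side. ∎

The next lemma is the key to the nodal property. It starts from the classical relation between the Schwarzian derivative and the derivative of curvature.

**Lemma 6.** We have $(q_+)_s>0>(q_-)_s$ on $(0,L)$. More precisely, let $P$ be the bounded harmonic function in the half-strip $0<\xi<\pi$, $\eta>0$ that vanishes on the vertical sides and equals $-\kappa_s/q_+^2$ on the base. Then
$$\frac{dq_+}{d\xi}(\xi)=\int_0^\infty P(\xi,\eta)\,e^{u(\xi,\eta)}\,d\eta.\tag{10}$$

*Proof.* Put $f=Z''/Z'=-u_\xi+i\vartheta_\xi$. The Schwarzian $f'-\frac12f^2$ is holomorphic and tends to zero as $\eta\to\infty$. Using $\vartheta_\xi=u_\eta$, we find
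$$\operatorname{Im}(f'-\tfrac12f^2)=e^{-u}(e^u\vartheta_\xi)_\xi=e^{-u}(e^u)_{\xi\eta}.$$
On the base, the middle expression equals $\kappa_s/q_+^2$. On the vertical sides, the last expression vanishes because $u$ is even about them. So this harmonic function is $-P$, and $(e^u)_{\xi\eta}=-Pe^u$.

Integration in $\eta$ gives (10), and $P>0$ in the half-strip by the maximum principle. The half-turn gives the claim for $q_-$. ∎

**Lemma 7.** On $(0,L)$, with an absolute constant $C$,
$$q_+\le\frac\pi{L-s},\qquad q_-\le\frac\pi s,\qquad q_\pm\le C(1+K),\tag{11}$$
$$\xi(s)\le x(s)\,q_+(s).\tag{12}$$

*Proof.* The first two bounds follow from (4) and Lemma 6.

For the third, it suffices to bound $q_+(L)$. The function $e^{iZ}$ is a univalent function of $e^{iw}$ in the unit disc. It vanishes at $0$ and omits a value of modulus $e^{-h}$. Koebe's one-quarter and growth theorems give $\sinh^2(\psi_+/2)\le e^{y-h}$. In particular, $\psi_+\le C$ where $y\le h+1$.

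Let $s_0\to0$ in Lemma 5 and apply the half-turn. This shows that the disc of radius $r=\min(1,1/K)$ tangent to the crest from below lies in $\Omega_-$. Let $z_c$ be its centre. The maximum principle gives $\psi_+\le C\log(|z-z_c|/r)$ in $\Omega_+\cap\{|z-z_c|<2r\}$. Both sides vanish at the crest, so $q_+(L)\le C/r$.

For (12) we use the two-point boundary form of the Schwarz–Pick lemma. Let $\Phi$ map a disc holomorphically into the upper half-plane. Suppose $\Phi$ is $C^1$ up to the boundary and real at two boundary points $z_1,z_2$. Then
$$|\Phi'(z_1)\Phi'(z_2)|\ge\Big|\frac{\Phi(z_1)-\Phi(z_2)}{z_1-z_2}\Big|^2.$$
Indeed, Möbius maps give equality, so we may replace the disc by the upper half-plane. There the Pick matrix $\big((\Phi(\zeta_i)-\overline{\Phi(\zeta_j)})/(\zeta_i-\bar\zeta_j)\big)$ has nonnegative determinant, and we let $\zeta_j\to z_j$ vertically.

Apply this to $\Phi=Z^{-1}$ on the disc of Lemma 5, with $z_{1,2}=z(\pm s)$. The result is $q_+^2\ge(2\xi/2x)^2$. ∎

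## 4. A priori estimates and the proof of Theorem 2

Throughout this section $m=0$ and $g\le0$. For a monotone solution, Lemmas 5 and 6 show that each of $a_+q_+^2$, $-a_-q_-^2$ and $-gy$ is nondecreasing on $[0,L]$. Hence so is $p$. Differentiating (2), we find that $v=-\kappa_s\ge0$ satisfies
$$-v_{ss}+\tau v=\tfrac32\kappa^2v+p_s\ge a_+(q_+^2)_s\ge0.\tag{13}$$
Since $v\not\equiv0$, the strong maximum principle and Hopf's lemma give the following.

**Lemma 8.** Every monotone solution lies in $\mathcal N$.

The next estimate is uniform both in the length and in the distance to self-contact.

**Proposition 9.** Let $\tau+|g|\le R$, and let $a_\pm\ge0$ be arbitrary. Every monotone solution of (2) satisfies
$$a_++a_-+|g|L^2+|B|+\|q_\pm\|_\infty+\|\kappa\|_{C^2[0,L]}\le C(R).$$

*Proof.* **Step 1: the coefficients $a_\pm$.** By Parseval's identity, on the boundary
$$\int_0^\pi u^2\,d\xi=\int_0^\pi\theta^2\,d\xi\le\pi^3.$$
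Since $u$ is increasing there, $|u|\le2\pi$ for $\xi\in[\pi/4,3\pi/4]$. The Poisson formula also gives $|u|\le C$ for $\eta\ge1$.

Let $I\subset J$ be the $s$-intervals corresponding to $\xi\in[\pi/3,2\pi/3]$ and $\xi\in[\pi/4,3\pi/4]$. Because $ds=e^{-u}d\xi$, the lengths of $I$ and of both components of $J\setminus I$ lie between two positive absolute constants.

Put $v_0=\min_Iv$, which is positive by Lemma 8. The boundary values of $P$ are nonnegative, and are at least $v_0/C$ on $[\pi/3,2\pi/3]$. Hence $P\ge v_0/C$ on $[\pi/3,2\pi/3]\times[1,2]$. By (10), $(q_+^2)_s\ge v_0/C$ on $I$.

The Dirichlet Green function of $-\partial_s^2+\tau$ on $J$ is at least $1/C(R)$ on $I\times I$. So (13) gives $v_0\ge a_+v_0/C(R)$, that is, $a_+\le C(R)$. The half-turn bounds $a_-$.

**Step 2: gravity.** Suppose $L\ge24$. On $[L/8,7L/8]$ we have $|\kappa|\le8\pi/L$. Test (2) against translates of a fixed smooth nonnegative bump function of unit width and integral one, supported in that interval. The resulting averages of $p$ are $O(1/L)$. Since $p$ is monotone,
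$$|p|\le C/L\quad\text{on }[L/4,3L/4].\tag{14}$$
By (9), $y$ increases by at least $L/2-3\pi\ge L/10$ on this interval. Thus $p$ increases by at least $|g|L/10$, and $|g|L^2\le C$. This last bound is trivial when $L<24$.

Since $L\ge\pi$, it follows that $|g|h\le C/L\le C$. Then (7) and (9) bound $B$.

**Step 3: curvature.** By (11) and the preceding steps, $|p|\le C(1+K)^2$. Suppose $K\to\infty$ along a sequence of solutions. After a half-turn we may assume $K=\kappa(0)$.

The functions $\chi(t)=\kappa(t/K)/K$ are nonincreasing on $[0,\pi K]$. They satisfy $|\chi|\le1$, $\chi(0)=1$ and $\chi'(0)=0$, and $\chi''+\frac12\chi^3\to0$ uniformly. They therefore converge locally uniformly to a nonzero solution of $\chi''+\frac12\chi^3=0$ that is monotone on $[0,\infty)$. But every nonzero solution of this equation is periodic and nonconstant, a contradiction.

Thus $K$ is bounded. Now (11) bounds $q_\pm$, equation (2) bounds $\kappa_{ss}$, and interpolation bounds $\kappa_s$. ∎

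**Lemma 10.** Consider a sequence of monotone solutions with $\tau$ fixed, $g$ bounded and $L\to\infty$. Then $a_\pm\to\tau/\pi$, and $\tau>0$.

*Proof.* We have $|g|h\to0$. By (11) and (14), $q_\pm$ and $p$ tend to zero on $[L/4,3L/4]$. Hence $B\to0$.

By (9) there is $s_0\in[L/4,3L/4]$ with $|\cos\theta(s_0)|\le6\pi/L$. At this point $\kappa\to0$ and $\kappa_s$ is bounded, so (5) gives $V(s_0)\to\tau$.

By (11), $p-a_+q_+^2\to0$ uniformly on $[s_0,L]$, and $q_+\to0$ uniformly on $[0,s_0]$. Using (6), (9) and (4),
$$V(s_0)=\int_{s_0}^Lp\,dx=a_+\int_0^Lq_+^2\,dx+o(1)=\pi a_++o(1).$$
So $a_+\to\tau/\pi$. The half-turn gives the same limit for $a_-$.

Suppose $\tau=0$. Then $p\to0$ uniformly. Any local limit of $\kappa$ is a monotone solution of $\kappa_{ss}+\frac12\kappa^3=0$ on $[0,\infty)$, and so is zero. Hence $\kappa(0)\to0$. However, $\theta(s_0)\to\pi/2$. Integrating up to the first point where $\theta=\pi/4$ gives $\sin(\pi/4)=\int\kappa\,dx\le\pi\kappa(0)$, a contradiction. ∎

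**Proof of Theorem 2.** Let $\mathcal M$ consist of the two points $(0,\lambda_\pm)$ and all solutions with $\theta\in\pm\mathcal N$. It is closed in $\mathcal S$ by Lemmas 4 and 8.

It is also open in $\mathcal S$. At nonflat points this holds because $\mathcal N$ is open. At $(0,\lambda_\pm)$ it follows from Lemma 4 and the invertibility of the linearization at nearby flat points. Hence $\mathcal C\subset\mathcal M$.

Lemmas 5 and 6 give the monotonicity statements. Proposition 9 gives the bounds, since $(\lambda-A\beta)^2\le a_++a_-$.

If $L$ is unbounded on $\mathcal C$, then Proposition 9 and Lemma 10 give (U). If $L$ is bounded and all limit curves in (C) are embedded, then $\mathcal C$ is compact. Its only possible flat points are $(0,\lambda_\pm)$, so Rabinowitz's theorem gives (R).

In the remaining case some limit curve is not embedded. On $[0,L]$ it has concave $\theta\not\equiv0$ and $0\le x\le\pi$. If $0<x<\pi$ held on $(0,L)$, the proof of Lemma 5 would show that $y$ is strictly increasing there, and the curve would be embedded. So $x(s_*)\in\{0,\pi\}$ for some $s_*\in(0,L)$. There the arc is tangent to its mirror image, which is (T). ∎

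## 5. Proof of Theorem 1

Fix $A$ and write $\varepsilon=(\tau,g,m,\beta)$. By (1), $\varepsilon\to0$ as $k\to\infty$. Let $\mathcal M_0$ be the set $\mathcal M$ for $\varepsilon=0$.

**Step 1: $\mathcal M_0$ is compact.** Consider a monotone solution with $\varepsilon=0$.

If $\lambda\ne0$, then $p$ is strictly increasing by Lemma 6. So $V>0$ on $(0,L)$ by (8). At a point where $\theta=\pi/2$, (5) would give $V=-\kappa^2/2\le0$. Therefore $\max\theta<\pi/2$.

If $\lambda=0$, then $p=0$ by (7), and $\kappa$ performs one half-oscillation of $\kappa_{ss}+\frac12\kappa^3=0$. This determines the curve up to scale, and $x(L)=\pi$ fixes the scale. The curve is Euler's rectangular elastica, and it is invariant under the half-turn. Here
$$V=0,\qquad H=-\tfrac12\kappa(0)^2<0,\qquad H\cos\theta=-\tfrac12\kappa^2,$$
so $\max\theta=\theta(L/2)=\pi/2$. For this curve define
$$\nu=\int_{L/2}^L(q_+^2-1)\,dx=-\int_{L/2}^L(q_-^2-1)\,dx.\tag{15}$$
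The two integrals agree by (4) and symmetry. They are positive by (4) and Lemma 6.

By Lemma 10, $L$ is bounded on $\mathcal M_0$. Every limit of monotone curves in $\mathcal M_0$ has $0\le\theta\le\pi/2$ on $[0,L]$, so $0<x<\pi$ on $(0,L)$ and the limit is embedded. By Proposition 9 and (C), the closed set $\mathcal M_0$ is compact.

**Step 2: persistence of the whole branch.** Cover $\mathcal M_0$ by finitely many small open balls with closures in $\mathcal O\times\mathbb R$, and let $\mathcal U$ be their union. We can choose the balls and $\varepsilon_1>0$ so that:

- the set of solutions $(\theta,\lambda,\varepsilon)$ in $\overline{\mathcal U}\times\{|\varepsilon|\le\varepsilon_1\}$ is compact;
- every nonflat solution in this set has $\theta\in\pm\mathcal N$;
- at its flat points, the linearization is singular only when $\lambda=\lambda_\pm(\varepsilon)$.

The first property uses local compactness of $\mathcal K$. The second uses openness of $\mathcal N$ and, at the two flat points of $\mathcal M_0$, Lemma 4. The third uses the formula for $D$.

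Take points of $\mathcal S\cap\overline{\mathcal U}$ with $\varepsilon\to0$. A subsequence converges to a solution with $\varepsilon=0$. If the limit is nonflat, it lies in $\pm\mathcal N$. If it is flat, its linearization is singular by the implicit function theorem. In both cases the limit belongs to $\mathcal M_0$.

It follows that $\mathcal S\cap\partial\mathcal U=\emptyset$ for small $\varepsilon$. The connected sets $\mathcal C_\pm$ therefore lie in $\mathcal U$ and are compact. Rabinowitz's theorem gives $\mathcal C_+=\mathcal C_-$, which proves part 1. Part 2 follows from Lemmas 5 and 6, which do not use the equation.

**Step 3: the overhang threshold.** By (1),
$$m+|g|+\beta^2=o(\tau)\quad\text{as }k\to\infty,\qquad\frac{\nu\lambda^2}\tau=\frac{c^2}{c_*^2k}.$$
Suppose part 3 fails along a sequence of waves with $k\to\infty$. By Step 2 we may assume that they converge to a point of $\mathcal M_0$.

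If the limit has $\lambda\ne0$, then $c^2/k\to\infty$, and eventually $\max|\theta|<\pi/2$ by Step 1. This agrees with part 3.

So $\lambda\to0$. After a translation, the waves are monotone and converge to the rectangular elastica. Let $s_0$ be the zero of $\kappa$ in $(0,L)$, where $\theta$ is largest. Then $s_0/L\to1/2$, $\theta(s_0)\to\pi/2$, and $H(s_0)$ has a negative limit. By (7),
$$p=a_+(q_+^2-1)-a_-(q_-^2-1)+o(\tau),\qquad a_\pm=\tfrac{1\mp A}2\lambda^2+o(\lambda^2+\tau).$$
Thus (6) and (15) give $V(s_0)=\nu\lambda^2+o(\lambda^2+\tau)$.

By (5), $H\cos\theta+V\sin\theta=\tau$ at $s_0$. Hence
$$H(s_0)\cos\theta(s_0)=\tau-\nu\lambda^2+o(\lambda^2+\tau).$$
So eventually $\cos\theta(s_0)<0$ if $\nu\lambda^2\le(1-\delta)\tau$, and $\cos\theta(s_0)>0$ if $\nu\lambda^2\ge(1+\delta)\tau$. This also agrees with part 3, a contradiction. ∎

Steps 1 and 2 use only the smallness of $\varepsilon$. So parts 1 and 2 hold for every $k\ge1$ when $S$ is large and $\tau_1$ is small.

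## 6. Proof of Theorem 3

We first exclude static waves.

**Lemma 11.** Let $\theta\not\equiv0$ be concave on $[0,L]$, with $0\le\theta\le\pi$ and $x(L)=\pi$. If (5) and (6) hold with $p=0$ and $\tau>0$, then $\tau<2/\pi^2$.

*Proof.* Here $V=0$ and $H$ is constant. So $\kappa_s=H\sin\theta$ and $\tau-\frac12\kappa^2=H\cos\theta$. Since $\kappa$ is nonincreasing and, by our standing condition $\theta(0)=\theta(L)=0$, nonconstant, we have $H<0$.

Thus $\kappa^2>2\tau$ wherever $\cos\theta>0$. That set consists of two arcs, and $\theta$ is monotone on each. Therefore
$$\pi\le\int_{\{\cos\theta>0\}}\cos\theta\,ds<\frac2{\sqrt{2\tau}}.\qquad∎$$

Next we exclude self-contact in the symmetric case.

**Proposition 12.** Let $A=g=m=\beta=0$ and $\tau\ge16/\pi^2$. Consider monotone solutions that are invariant under the half-turn and have bounded $L$. Every limit curve of such solutions is embedded.

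*Proof.* Divide all lengths by $\pi$. The half-period becomes $1$, the integrals in (4) become $1$, and $\tau$ becomes $T=\pi^2\tau\ge16$. Let $a$ be the rescaled common value of $a_\pm$. By (7), $B=0$.

By Proposition 9 and Helly's theorem, pass to a subsequence along which $a$ and $L$ converge, $\theta$ converges in $C^2$, and $q_+$ converges pointwise and boundedly to a nondecreasing function $q$. The limit satisfies (4), (5), (12) and the integrated form of (6), with
$$p(s)=a\big(q(s)^2-q(L-s)^2\big).$$

Suppose the limit is not embedded. By the end of §4 and symmetry, $x$ vanishes somewhere in $(0,L)$. Let $s_*$ be its last zero, so that $\theta(s_*)=\pi/2$.

**Step 1: geometry above the contact.** On $[0,L/2]$, $\theta$ is nondecreasing with values in $[0,\pi]$, so $x$ is concave. Since $x(0)=0$ and $x(L/2)=1/2$, we have $s_*>L/2$.

On $[s_*,L]$ put $\phi=\pi/2-\theta$ and $\mu=-\kappa=\phi_s$. The function $\mu$ is nonnegative and nondecreasing. Moreover $\mu(s_*)>0$. Otherwise the curve would be a vertical segment on $[L/2,s_*]$, and $x(s_*)$ would equal $1/2$.

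We may therefore use $x\in[0,1]$ as the coordinate on $[s_*,L]$, with $dx=\sin\phi\,ds$. The function $1-\cos\phi=\int_0^x\mu\,dx$ is convex and equals $1$ at $x=1$. So it is at most $x$, and
$$\sin\phi\le\sqrt{2x-x^2},\qquad(1-x)\,\mu(x)\le1.\tag{16}$$

**Step 2: the fluid is slow near the contact.** By (12), $\xi(s_*)=0$, so $q=0$ on $[0,s_*)$. Since $s_*>L/2$, it follows that $p=aq^2$ on $[s_*,L]$.

On $(s_*,L]$, (12) reads $\xi_s\ge\xi/x$. With $\xi(L)=1$ and (16), this gives
$$\xi(x)\le\exp\Big(-\int_x^1\frac{dt}{t\sqrt{2t-t^2}}\Big)=\exp\Big(1-\sqrt{2/x-1}\Big).$$

Let $0<x\le1/10$. The arc between $x$ and $2x$ has length at least $\int_x^{2x}(2t)^{-1/2}dt=(2-\sqrt2)\sqrt x$. Since $q$ is nondecreasing,
$$\frac{q(x)}x\le\frac{\xi(2x)}{(2-\sqrt2)x^{3/2}}\le\frac{e^{1-r}(1+r^2)^{3/2}}{2-\sqrt2},\qquad r=\sqrt{1/x-1}\ge3.$$
The last expression decreases for $r\ge3$ and is less than $7.4$ at $r=3$. Thus
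$$q(x)\le8x\qquad(0<x\le1/10).\tag{17}$$

**Step 3: the curvature grows too fast.** By (6) and (4), $V(s_*)=\int_{s_*}^Laq^2\,dx=a$. By (5) and (16),
$$a=T-\tfrac12\mu(s_*)^2\ge15.5,\qquad H(s_*)=\kappa_s(s_*)\le0.$$
Equation (5) also gives $d\mu/dx=V-H\cot\phi$.

Let $x_1\in(0,1/10]$ be maximal such that $\mu\ge12x$ on $[0,x_1]$. It exists because $\mu(s_*)>0$. On this interval $1-\cos\phi\ge6x^2$, so $\tan\phi\ge\phi\ge\sqrt{12}\,x$. By (6) and (17),
$$V\ge a\Big(1-\frac{64}3x^3\Big),\qquad H\le a\int_0^xq^2\cot\phi\,dx\le\frac{32\,ax^2}{\sqrt{12}},\qquad H\cot\phi\le\frac83ax.$$
Integrating, we obtain
$$\mu(x)\ge ax\Big(1-\frac43x-\frac{16}3x^3\Big)\ge15.5\cdot0.86\,x>13x\qquad(0<x\le x_1).$$
By maximality, $x_1=1/10$. But then $(1-x_1)\mu(x_1)>1.17$, which contradicts (16). ∎

**Proof of Theorem 3(1).** Since $a_+=a_-$, the map $\mathcal K$ preserves the subspace
$$X^s=\{\theta\in X:\ \theta(\pi-\alpha)=\theta(\alpha)\},$$
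which contains $\sin\alpha$. Let $\mathcal C^s\subset\mathcal C_+$ be the component through $(0,\lambda_+)$ for the problem restricted to $X^s$.

At $\lambda=0$ we have $p=0$. By Theorem 2 and Lemma 11, $\mathcal C^s$ does not meet $\lambda=0$. So $\lambda>0$ on $\mathcal C^s$, and its only flat point is $(0,\lambda_+)$. Rabinowitz's theorem in $X^s$ shows that $\mathcal C^s$ is not compact.

By Propositions 9 and 12 and (C), each set $\mathcal C^s\cap\{L\le L_0\}$ is compact. Hence $L$ is unbounded, and by (9) so is the height. Connectedness gives every positive height.

Finally, Lemma 10 gives $\lambda^2/2\to\tau/\pi$ as the height tends to infinity. By (1), this is $c^2\to4S\tau_1k/M$. ∎

**Proof of Theorem 3(2).** For small $\delta_0$, (3) holds and $\lambda_-<0<\lambda_+$. By Theorem 2 it suffices to exclude (R) and (U).

If (R) holds, there is a monotone solution with $\lambda=0$. Suppose such solutions exist along a sequence $(g,\beta)\to0$, and pass to a subsequence along which $A$ converges. Then $a_\pm\to0$, so $L$ is bounded by Lemma 10. By (7) and Proposition 9, $p\to0$ uniformly.

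Lemma 11 shows that every limit curve is flat. By (C), the solutions converge to $(0,0)$ in $X\times\mathbb R$. This contradicts Lemma 4, because in the limit $D(1,0)=1+\tau\ne0$. So (R) fails for small $\delta_0$.

If (U) holds, then $g=0$, and some real $\lambda$ satisfies
$$(1-A)(\lambda+\beta)^2=(1+A)(\lambda-\beta)^2=2\tau/\pi.$$
This is impossible when $\beta=0\ne A$. When $A=0\ne\beta$, it forces $\lambda=0$ and $\beta^2=2\tau/\pi$, which is false for small $\delta_0$. Hence (T) holds. ∎
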